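\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}

\begin{document}

\title{Ultimate sensitivity of quantum reflection to short-range gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A slow atom that is quantum reflected from a surface acquires a phase from any anomalous short-range force, but each reflection also risks losing the atom. We determine how much can be learned about a Yukawa force before the atom is lost. The first-order response of the reflection amplitude is obtained exactly and reduced to closed forms with error bounds, including the low velocities and short ranges where the existing semiclassical model does not apply. We prove that the phase per absorbed atom never exceeds the phase of a classical atom that falls once into the surface. This limits the sensitivity for any number of reflections and any entangled state. An ideal resonator using uncorrelated atoms attains the limit to within 1\% at a range of 10~\textmu m, where it improves on the published projection for rubidium by a factor of 150 with the same number of atoms. We estimate that a simpler cavity with a ten-second hold time gives a statistical gain of 20. At ranges above 7~\textmu m, it also yields more information per atom than a recently proposed tweezer array.
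\end{abstract}

\maketitle

\section{Introduction}

New forces with micrometer range appear in many extensions of the standard model \cite{Adelberger2003,Murata2026}. The strongest laboratory limits come from mechanical oscillators and torsion balances \cite{Geraci2008,Chen2016,Lee2020}. Atoms provide a complementary test, because some of the proposed fields are screened in a macroscopic body but not in an atom \cite{Burrage2015}.

Boynewicz and Sackett recently proposed making such a test with quantum reflection \cite{BS}, in which a slow atom is turned back by the attractive Casimir-Polder potential of a surface \cite{Shimizu2001,Pasquini2004}. A thin conducting membrane acts as the mirror, and a test mass behind it shifts the phase of the reflected wave. They estimated the shift by assigning the atom a constant velocity and a point of closest approach, and supported the estimate numerically. Their model requires the range $\lambda$ of the force to exceed both the reduced de Broglie wavelength and about four times the Casimir-Polder length $\beta$. It treats a single reflection, and it leaves open how sensitive the method could ultimately be.

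We answer that question here. We obtain the response at every velocity and range, and show that the phase per absorbed atom has a simple upper bound. For $\lambda\gg\beta$, a single reflection produces a signal at least $\lambda/1.2\beta$ times smaller than this bound, while resonant multiple reflection reaches it. The best possible uncertainty in the Yukawa strength, given in Eq.~\eqref{limit}, is thereby fixed to a relative accuracy of about $\beta^2/2\lambda^2$.

Other atomic methods hold the atoms away from the surface with light. Optical lattices have been proposed for this purpose \cite{Dimopoulos2003,Wolf2007,Bennett2019} and used to measure surface forces \cite{Balland2024}. Most recently, Galanis and Geraci proposed driving the motion of atoms in an array of optical tweezers \cite{Galanis2026}. These methods place a barrier between the atom and the surface, so our bound does not apply to them. We compare with the tweezer proposal in Section IV.

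Several of the ideas that we use are established. Storage of atoms by repeated quantum reflection was studied in Refs.~\cite{Voronin2005,Jurisch2006} and described as a Fabry-Perot resonance in Ref.~\cite{Crepin2017}. Yukawa shifts of bound levels have been calculated for neutrons above a hard mirror \cite{Westphal2007}. In optics, it is known that loss limits the information per absorbed particle \cite{Escher2011,Demkowicz2014,Birchall2017} and that resonators can reach such limits without entanglement \cite{Belsley2022,Koppell2022}. Those results take the phase and loss per pass as given. Our contribution is to find how the Casimir-Polder potential ties the two together, and to optimize over all incident waves.

In Section II, we derive the response of a single reflection and the bound on the phase per absorbed atom. In Section III, we turn the bound into a sensitivity limit and show how it is attained. Section IV estimates the performance of a cavity with a finite hold time, and Section V offers conclusions.

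\section{Analytical Model}

We use the model of Ref.~\cite{BS}. An atom of mass $m$ at distance $x$ from the membrane has potential energy
\begin{equation} \label{U}
U(x) = -\frac{\hbar^2\beta^2}{2m\,x^3(x+b)},
\end{equation}
with $\beta = 1.4$~\textmu m and $b = 0.12$~\textmu m for $^{87}$Rb and gold. We set $b=0$ except where noted. Atoms that reach the membrane are lost. A test mass of density $\rho$ behind the membrane adds
\begin{equation} \label{V}
V(x) = -V_0 e^{-x/\lambda}, \qquad V_0 = 2\pi G\rho m\alpha\lambda^2,
\end{equation}
where $\alpha$ is the Yukawa strength relative to gravity. A membrane of thickness $d$ multiplies $V_0$ by $e^{-d/\lambda}$, which we omit. We take $\alpha>0$ and work to first order in $\alpha$, since this determines the smallest detectable force. Collisions near the surface are neglected until Section IV.

For incident velocity $v=\hbar k/m$, the unperturbed wave equation is
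\begin{equation} \label{SE}
u'' + \left(k^2 - \frac{2mU}{\hbar^2}\right)u = 0.
\end{equation}
Let $u_k$ be the solution that travels purely toward the surface as $x\to0$. We normalize it by $\mathrm{Im}(u_k^*u_k')=-1$ and fix its phase by requiring $u_k/u_0\to1$ at the surface. The scattering state is a multiple $\psi = cu_k$ that approaches
\begin{equation}
\psi_\infty = e^{-ikx} + re^{ikx}
\end{equation}
at large $x$. Conservation of flux gives $|c|^2 = k(1-R)$, where $R=|r|^2$.

Now let $\tilde\psi$ be the scattering state when $V$ is included, with reflection amplitude $\tilde r$. The Wronskian $\tilde\psi\psi'-\tilde\psi'\psi$ has derivative $-2mV\psi\tilde\psi/\hbar^2$. It vanishes at the surface, where the two waves are proportional, and it tends to $2ik(r-\tilde r)$ at infinity. To first order, the change in $r$ is therefore given by the distorted-wave formula
\begin{equation} \label{dr}
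\delta r = \frac{imV_0}{\hbar^2k}\int_0^\infty e^{-x/\lambda}\psi^2\,dx
= i\frac{c^2}{|c|^2}(1-R)\,\Phi(k),
\end{equation}
where
\begin{equation} \label{Phi}
\Phi(k) = \frac{mV_0}{\hbar^2}\int_0^\infty e^{-x/\lambda}u_k^2\,dx.
\end{equation}
Since $1-R$ is the probability of absorption, we call $\Phi$ the phase per absorbed atom. It is complex, because the force changes the reflection probability as well as the phase.

We first show that $\Phi$ is bounded. Write the zero-energy solution as $u_0 = Ae^{iz}$, with $A(x)$ and $z(x)$ real. The normalization gives $z'=-1/A^2$, and Eq.~\eqref{SE} gives $A''-2mUA/\hbar^2=1/A^3$. For $b=0$,
\begin{equation} \label{A}
A^2 = \frac{x^2}{\beta}, \qquad z = \frac{\beta}{x}.
\end{equation}
We make a Liouville transformation \cite{Dufour2015} by setting $u_k = A\chi(z)$. Equation~\eqref{SE} becomes
\begin{equation} \label{chi}
\chi_{zz} + q\chi = 0, \qquad q = 1+k^2A^4,
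\end{equation}
where subscripts $z$ denote derivatives. At the surface, $z\to\infty$ and $q\to1$, with $\chi\sim e^{iz}$ and $\chi_z\sim ie^{iz}$.

Because $A$ increases with $x$, $q$ decreases with $z$. We can then use an argument due to Sonin \cite{Szego}. For any constant $\theta$, the function $w=\mathrm{Re}(e^{i\theta}\chi)$ is a real solution of Eq.~\eqref{chi}, and
\begin{equation}
\frac{d}{dz}\left(w^2+\frac{w_z^2}{q}\right) = -\frac{q_zw_z^2}{q^2}\ge0.
\end{equation}
The quantity in parentheses tends to 1 as $z\to\infty$, so $|w|\le1$ everywhere. Since $\theta$ is arbitrary, $|\chi|\le1$, and
\begin{equation} \label{density}
|u_k(x)| \le A(x)
\end{equation}
for all $k$ and $x$. Inserting this in Eq.~\eqref{Phi} yields
\begin{equation} \label{ceiling}
|\Phi(k)| \le \Phi_* \equiv \frac{mV_0}{\hbar^2}\int_0^\infty e^{-x/\lambda}A^2\,dx
= \frac{2mV_0\lambda^3}{\hbar^2\beta}.
\end{equation}
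A classical atom falling from rest at infinity has speed $\hbar\beta/mx^2$, so $\Phi_*$ is just the phase $-\int V\,dt/\hbar$ accumulated during one such fall.

Note that the inequality uses only the fact that $A$ increases from zero, and this remains true for $b>0$. In that case, substitution confirms the known Hankel-function solution \cite{Friedrich2002}
\begin{equation}
u_0 = \sqrt{\frac{\pi x(x+b)}{b}}\,H_1^{(1)}(y), \quad y = \frac{2\beta}{b}\sqrt{1+\frac{b}{x}}.
\end{equation}
Nicholson's integral shows that $|H_1^{(1)}(y)|$ decreases with $y$ \cite{DLMF}, so $A$ increases with $x$. For $b\ll\beta$ we have $A^2\approx x^{3/2}(x+b)^{1/2}/\beta$. This raises $\Phi_*$ by a fraction of about $b/4\lambda$, or 0.3\% at $\lambda=10$~\textmu m.

We next evaluate $\Phi$ at low velocity, returning to $b=0$. With $\epsilon=k\beta$ we have $q=1+\epsilon^2/z^4$, and Eq.~\eqref{chi} is equivalent to
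\begin{equation}
\chi(z) = e^{iz} - \epsilon^2\int_z^\infty\frac{\sin(s-z)}{s^4}\,\chi(s)\,ds.
\end{equation}
Using $|\chi|\le1$ and $|\sin(s-z)|\le s-z$, we find
\begin{equation} \label{chibounds}
|\chi-e^{iz}|\le\frac{\epsilon^2}{6z^2}, \qquad |\chi_z-ie^{iz}|\le\frac{\epsilon^2}{3z^3}.
\end{equation}
The first inequality gives $|\chi^2-e^{2i\beta/x}|\le k^2x^2/3$. Integrating this in Eq.~\eqref{Phi}, we obtain
\begin{equation} \label{threshold}
\left|\frac{\Phi(k)}{\Phi_*}-\mathcal K\right|\le4k^2\lambda^2,
\end{equation}
where
\begin{equation} \label{K}
\mathcal K = \int_0^\infty\frac{x^2e^{-x/\lambda}}{2\lambda^3}\,e^{2i\beta/x}\,dx = \frac{\zeta^3}{8}K_3(\zeta).
\end{equation}
Here $\zeta=2(1-i)\sqrt{\beta/\lambda}$, and we have used the standard integral for the modified Bessel function $K_3$ \cite{DLMF}.

Equation~\eqref{K} expresses $\mathcal K$ as the average of $e^{2i\beta/x}$ over a probability distribution. In this distribution, $1/x$ has mean $1/2\lambda$ and variance $1/4\lambda^2$. It follows that
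\begin{equation} \label{Kbound}
|\mathcal K| \ge \left\langle\cos\left(\frac{2\beta}{x}-\frac{\beta}{\lambda}\right)\right\rangle \ge 1-\frac{\beta^2}{2\lambda^2}.
\end{equation}
The bound~\eqref{ceiling} is thus nearly reached as $k\to0$ whenever $\lambda$ is a few times $\beta$. Equation~\eqref{threshold} also holds for short ranges, and it shows that the response has no cutoff at $\lambda\approx4\beta$. For Rb at $\lambda=1$~\textmu m, the series for $K_3$ gives $|\mathcal K|=0.75$.

The signal from a single reflection is smaller than $\Phi$ by the factor $1-R$, which we now bound. The $x^{-4}$ potential has an inversion symmetry \cite{Vogt1954}, by which $h(x)=\chi(kx)$ also solves Eq.~\eqref{SE}. This solution tends to $e^{ikx}$, so $\psi=h^*+rh$ and $|\psi|\le2$. Define the constant $W=\sqrt\beta\,(u_kh'-u_k'h)$. Since $\psi h'-\psi'h=2ik$, we have
\begin{equation} \label{cW}
c = \frac{2ik\sqrt\beta}{W}, \qquad 1-R=\frac{4\epsilon}{|W|^2}.
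\end{equation}

We claim that $|W|\ge1$. For $\epsilon\ge1/4$ this follows from $R\ge0$. For $\epsilon<1/4$, we evaluate $W$ at $x_0=\sqrt{\beta/k}$, where $\beta/x$ and $kx$ both equal $\sqrt\epsilon$. There $W=\chi\,(2\sqrt\epsilon\,\chi_z-\chi)$, and Eq.~\eqref{chibounds} gives
\begin{equation}
|W| \ge \left(1-\frac\epsilon6\right)\left(\sqrt{1+4\epsilon}-\frac{5\epsilon}{6}\right).
\end{equation}
In this range $\sqrt{1+4\epsilon}\ge1+3\epsilon/2$, so $|W|\ge1+\epsilon/2-\epsilon^2/9\ge1$, as claimed. Combining this with Eqs.~\eqref{density} and \eqref{cW}, we have
\begin{equation} \label{psibound}
|\psi(x)|\le2\min(1,kx).
\end{equation}
Equation~\eqref{dr} then gives
\begin{equation}
|\delta r|\le\frac{8mV_0\lambda^2}{\hbar^2}\,\frac{1-(1+\xi)e^{-\xi}}{\xi},
\end{equation}
with $\xi=1/k\lambda$. The last factor is largest when $e^\xi=1+\xi+\xi^2$, or $\xi=1.79$, where it equals 0.298. At every velocity, therefore,
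\begin{equation} \label{single}
|\delta r|\le2.4\,\frac{mV_0\lambda^2}{\hbar^2} = 1.2\,\frac\beta\lambda\,\Phi_*.
\end{equation}

For $\lambda\gg\beta$ we can also find the full velocity dependence. Replacing $\psi$ by $\psi_\infty$ in Eq.~\eqref{dr} gives
\begin{equation} \label{long}
\delta r = \frac{imV_0\lambda}{\hbar^2k}\left[2r+\frac{1}{1+i\nu}+\frac{r^2}{1-i\nu}+\frac{\mathcal E}{\lambda}\right],
\end{equation}
where $\nu=2k\lambda$ and $\mathcal E=\int_0^\infty e^{-x/\lambda}(\psi^2-\psi_\infty^2)\,dx$ is the error. To bound $\mathcal E$, we use
\begin{equation}
\psi-\psi_\infty = -\frac{\beta^2}{k}\int_x^\infty\frac{\sin k(s-x)}{s^4}\,\psi(s)\,ds.
\end{equation}
By Eq.~\eqref{psibound}, this difference is no larger in magnitude than either $k\beta^2/x$ or $\beta^2/3x^2$. Hence
\begin{equation} \label{two}
|\psi^2-\psi_\infty^2|\le\min\left(4k^2\beta^2+\frac{k^2\beta^4}{x^2},\ \frac{4\beta^2}{3x^2}\right).
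\end{equation}

We apply Eq.~\eqref{two} for $x>\beta/2$. Using the first expression throughout, that region contributes at most $4k^2\beta^2\lambda+2k^2\beta^3$. Switching to the second expression at $x=1/(\sqrt3k)$ gives instead $8k\beta^2/\sqrt3+2k^2\beta^3$. For $x<\beta/2$, we note that $|\psi_\infty(\beta/2)|\le3k\beta$ and $|\psi_\infty'|\le2k$, so $|\psi_\infty|\le4k\beta-2kx$. The integral of $|\psi|^2+|\psi_\infty|^2$ over this region is then at most $19k^2\beta^3/3$. Altogether,
\begin{equation} \label{Ebound}
|\mathcal E|\le k\beta^2\left[\min(4k\lambda,5)+9k\beta\right].
\end{equation}

The fringe phase measured in Ref.~\cite{BS} is $\phi=\mathrm{Im}(\delta r/r)$. For $\epsilon\ll1$, the known threshold expansion \cite{OMalley1961,Crepin2017} gives $r=-e^{-\eta}$ with $\eta=2\epsilon+O(\epsilon^2)$. The first three terms in the bracket of Eq.~\eqref{long}, divided by $r$, then equal $2-2(\cosh\eta-i\nu\sinh\eta)/(1+\nu^2)$. Taking the real part and using Eq.~\eqref{Ebound}, we find
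\begin{equation} \label{phi}
\phi = \frac{4\pi G\rho m\alpha\lambda^3}{\hbar v}\,\frac{4k^2\lambda^2}{1+4k^2\lambda^2},
\end{equation}
with relative error $O(\beta^2/\lambda^2+k\beta^2/\lambda)$.

The model of Ref.~\cite{BS} has $e^{-x_0/\lambda}$ in place of the last factor. The two agree at leading order for $k\lambda\gg1$, but Eq.~\eqref{phi} remains valid down to zero velocity. It shows that the phase is largest at $v=\hbar/2m\lambda$. This is higher by a factor $2\lambda/\beta$ than the optimum quoted in Ref.~\cite{BS}, which lies outside the domain of that model. The maximum phase is $2mV_0\lambda^2/\hbar^2$, close to the bound~\eqref{single}.

\section{Multiple Reflections}

An atom that survives a reflection can be used again. We therefore consider a general experiment in which any number of atoms, in any state, undergo a sequence of reflections. Between reflections, we allow arbitrary operations that do not depend on $\alpha$ and that act outside the range of $U$ and $V$. These can change the velocities, entangle the atoms with each other or with auxiliary systems, or apply feedback. The only restriction is that absorbed atoms are not recovered.

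The uncertainty of an unbiased estimate obeys $\delta\alpha\ge F^{-1/2}$, where $F$ is the quantum Fisher information \cite{Braunstein1994}. If $|\Psi\rangle$ is any purification of the final state and a dot denotes $\partial/\partial\alpha$ at $\alpha=0$, then $F\le4\langle\dot\Psi|\dot\Psi\rangle$ \cite{Escher2011}. We apply this in the usual way for a lossy channel \cite{Demkowicz2014,Birchall2017}, keeping both the phase and the magnitude of $r$.

A reflection maps each incident state $|k\rangle$ to $r|k,\mathrm{ref}\rangle+t|k,\mathrm{abs}\rangle$, with $|t|^2=1-R$. The phase of $t$ has no effect on the atoms that remain, so we can choose its dependence on $\alpha$ to make
\begin{equation} \label{gauge}
r^*\dot r+t^*\dot t=0.
\end{equation}
The real part of this condition already holds by conservation of probability. With this choice, Eq.~\eqref{dr} gives
\begin{equation} \label{norm}
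|\dot r|^2+|\dot t|^2=\frac{|\dot r|^2}{1-R}=(1-R)\left|\frac{\Phi(k)}{\alpha}\right|^2.
\end{equation}

The derivative $|\dot\Psi\rangle$ is a sum with one term for each reflection of each atom. Any two of these terms are orthogonal. To see this, note that the steps after the later reflection preserve the inner product and can be dropped. That reflection then contributes the left side of Eq.~\eqref{gauge}, which is zero. The squared norm of each term is the average of Eq.~\eqref{norm} over the incident wave. Summing the factors $1-R$ gives the mean number of absorbed atoms $N_{\rm abs}$, so
\begin{equation} \label{F}
F\le4N_{\rm abs}\sup_k\left|\frac{\Phi(k)}{\alpha}\right|^2.
\end{equation}
Using Eq.~\eqref{ceiling}, every experiment of this kind has
\begin{equation} \label{limit}
\delta\alpha\ge\delta\alpha_*\equiv\frac{\hbar^2\beta}{8\pi G\rho m^2\lambda^5\sqrt{N_{\rm abs}}}.
\end{equation}

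An experiment that reflects each of $N$ atoms only once is more restricted. The right side of Eq.~\eqref{norm} equals $|\delta r\,\Phi|/\alpha^2$, so Eqs.~\eqref{ceiling} and \eqref{single} give
\begin{equation} \label{Fsingle}
F\le1.2\,\frac\beta\lambda\times4N\left(\frac{\Phi_*}{\alpha}\right)^2.
\end{equation}
This holds even if the atoms are entangled.

To reach the limit~\eqref{limit}, we use the matter-wave version of a critically coupled resonator \cite{Belsley2022,Koppell2022}. A thin barrier, such as a sheet of light, is placed at $x=L$, beyond the range of $U$ and $V$. It has reflection and transmission amplitudes $r_b$ and $t_b$, with $|r_b|^2+|t_b|^2=1$ and $t_b/t_b^*=-r_b/r_b^*$. The resonator is driven by a narrow-band wave, or equivalently by a long train of packets spaced by the round-trip time. Summing over round trips gives the total reflection amplitude
\begin{equation}
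r_{\rm tot}=r_be^{-2ikL}+\frac{t_b^2\,r}{1-r_be^{2ikL}r}.
\end{equation}

We set the height and position of the barrier so that $r_be^{2ikL}=r^*$ when $\alpha=0$. Then $t_b^2=-(1-R)r_b/r_b^*$, and the two terms cancel. The Yukawa force spoils the cancellation, leaving
\begin{equation} \label{res}
|r_{\rm tot}|=\frac{|t_b|^2|\delta r|}{(1-R)^2}=|\Phi(k)|.
\end{equation}
At low velocity, this exceeds the largest possible single-reflection signal by a factor of at least $|\mathcal K|\lambda/1.2\beta$. For Rb the factor is about 6 at $\lambda=10$~\textmu m and 12 at 20~\textmu m.

To read out the signal, each atom is split so that it goes to the resonator with probability $p$ and otherwise follows a reference path. Recombining the paths gives output probabilities
\begin{equation}
P_\pm=\tfrac12\left|\sqrt{1-p}\pm\sqrt p\,e^{i\vartheta}r_{\rm tot}\right|^2,
\end{equation}
where $\vartheta$ is chosen to make $e^{i\vartheta}r_{\rm tot}$ real. For $N$ independent atoms, counting the two outputs provides Fisher information
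\begin{equation}
N\sum_\pm\frac{\dot P_\pm^2}{P_\pm}=4pN\left|\frac{\Phi(k)}{\alpha}\right|^2.
\end{equation}
Here $N_{\rm abs}=pN$, so optimizing $k$ saturates Eq.~\eqref{F}. Since $p$ can be close to one, few additional atoms are needed for the reference.

Letting $k\to0$ and using Eq.~\eqref{threshold}, we conclude that the best achievable uncertainty satisfies
\begin{equation} \label{sandwich}
\delta\alpha_*\le\delta\alpha_{\rm opt}\le\frac{\delta\alpha_*}{|\mathcal K|}.
\end{equation}
By Eq.~\eqref{Kbound}, the two sides differ by less than 1\% for Rb at $\lambda=10$~\textmu m. Comparison with Eq.~\eqref{Fsingle} shows that uncorrelated atoms in the resonator then outperform every single-reflection experiment with the same number of atoms, including entangled ones.

\section{Implementation}

The limit $k\to0$ requires a diverging storage time, so we now estimate what can be done in a finite time. Unlike the bounds above, the estimates in this section are to leading order in $\beta/\lambda$ and $\beta/L$. They include only statistical noise.

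We consider a closed cavity formed by the membrane and an opaque light sheet at $x=L$. For $x\gg\beta$, the zero-energy solution is proportional to $x+i\beta$, so the cavity modes are $\sin k(x+i\beta)$. The lowest has $k=\pi/(L+i\beta)$, and the imaginary part of its energy gives the loss rate
\begin{equation}
\Gamma=\frac{2\pi^2\hbar\beta}{mL^3}.
\end{equation}
Averaging $V$ over the density $(2/L)\sin^2(\pi x/L)$ gives an energy shift $-\hbar\omega$, with
\begin{equation}
\frac\omega\Gamma=\Phi_*\,\frac{1-e^{-L/\lambda}}{1+(2\pi\lambda/L)^2}.
\end{equation}

Each atom is prepared in this mode, in an equal superposition of two locations along the membrane. The test mass lies behind one location, and it is moved to the other on alternate runs to reverse the signal. After a time $T$ the two paths are recombined, giving $P_\pm=e^{-\Gamma T}(1\pm\sin\omega T)/2$. The Fisher information for $N$ atoms is $Ne^{-\Gamma T}(\omega T/\alpha)^2$, which is largest at $T=2/\Gamma$. The resulting uncertainty is
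\begin{equation} \label{cavity}
\delta\alpha=e\,\frac{1+(2\pi\lambda/L)^2}{1-e^{-L/\lambda}}\,\delta\alpha_*,
\end{equation}
with $\delta\alpha_*$ evaluated at $N_{\rm abs}=N$. We take $L=46$~\textmu m, which corresponds to $v=50$~\textmu m/s for Rb. This is the lowest velocity considered usable in Ref.~\cite{BS}. It gives $\Gamma=0.21$~s$^{-1}$ and $T=9.6$~s.

Collisions were the dominant noise source in Ref.~\cite{BS}, contributing 0.1~rad per run. Here the total atom number affects both paths equally, and only the number difference $\Delta N$ matters. If each cloud has area $S$, the mean-field frequency difference is $\gamma\,\Delta N$, where $\gamma=6\pi\hbar a/mLS$ and $a=5.05$~nm is the scattering length. For $n$ atoms split and lost independently, $\Delta N$ has standard deviation $\sqrt n\,e^{-\Gamma t/2}$ at time $t$. Integrating this over the hold time, the collisional phase noise is at most $2\gamma\sqrt n\,(1-1/e)/\Gamma$. With $n=10^4$ and $S=(300~\text{\textmu m})^2$, this is 0.38 times the shot noise $e/\sqrt n$. It would raise $\delta\alpha$ by about 7\%, which we neglect.

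\begin{table}
\begin{tabular}{llllll}
$\lambda$ (\textmu m)\hspace{0.3em} & $|\mathcal K|$\hspace{1em} & Ref.~\cite{BS} & Tweezers & Cavity & Limit \\ \hline
1 & 0.75 & -- & $7.4\times10^3$ & -- & $2.3\times10^6$ \rule{0ex}{3ex}\\
2 & 0.90 & -- & $3.7\times10^3$ & -- & $7.3\times10^4$ \\
5 & 0.97 & $4.5\times10^4$ & $1.5\times10^3$ & $3.0\times10^3$ & 750 \\
10 & 0.99 & $3.6\times10^3$ & 740 & 180 & 23 \\
20 & 1.00 & 360 & 370 & 19 & 0.73
\end{tabular}
\caption{Statistical uncertainty $\delta\alpha$ for a total of $10^8$ atoms and a density contrast $\rho=19$~g/cm$^3$. The Ref.~\protect\cite{BS} column uses the phase formula and 1-mrad resolution of that work at $v=50$~\textmu m/s, the most favorable velocity in its stated range. The tweezer column uses Eq.~\protect\eqref{tweezer} for $^{171}$Yb. The cavity column is Eq.~\protect\eqref{cavity}, and the limit is Eq.~\protect\eqref{limit}, both for $^{87}$Rb. The ideal resonator reaches the limit divided by $|\mathcal K|$. Dashes mark ranges where a formula does not apply. \label{tab}}
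\end{table}

Table~\ref{tab} compares the results using the resources assumed in Ref.~\cite{BS}, which are $10^4$ runs of $10^4$ atoms. At $\lambda=10$~\textmu m, the ideal resonator improves on the earlier projection by a factor of 150, and the closed cavity by a factor of 20. In the latter case, a factor of two comes from the larger signal, after allowing for loss. The rest comes from working at the shot-noise level with a wider and more dilute cloud. For scale, the cantilever experiment of Ref.~\cite{Geraci2008} excludes $|\alpha|>1.4\times10^4$ at this range, and more recent limits are collected in Refs.~\cite{Murata2026,BS}.

The table also includes the proposal of Galanis and Geraci \cite{Galanis2026}. For ground-state atoms with oscillator length $\ell$, driven for a time $T$, they find $F=2N(A_GT/\hbar)^2$. Here $|A_G|=4c_dGm\rho\,\ell\,q_0e^{-\kappa d}/\kappa^2$, where $q_0$ is the wave number of the mass pattern, $\kappa^2=q_0^2+\lambda^{-2}$, $c_d=0.58$, and $d$ is the distance to the source. Since $q_0/\kappa^2\le\lambda/2$,
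\begin{equation} \label{tweezer}
\sqrt{\frac FN}\le\frac{\sqrt2\,c_d}{\pi}\,\frac\ell\lambda\,\frac{V_0T}{\hbar\alpha}.
\end{equation}
We evaluate the right side for their most ambitious trap, with $\ell=0.24$~\textmu m and $T=10$~s, and assume perfect readout. Dropping the source distance from both methods favors the tweezers, for which it is larger.

With equal atom numbers and nearly equal hold times, the closed cavity is then four times more sensitive than the tweezers at 10~\textmu m and twenty times more sensitive at 20~\textmu m. The reason is that the cavity measures the potential itself, while a tightly trapped atom measures only its variation over the distance $\ell$. The tweezers are better at about 6~\textmu m and below, and at 1--2~\textmu m they surpass even the limit~\eqref{limit}. Reference~\cite{Galanis2026} also envisions many more atom interrogations than the $10^8$ used here, so the table should be read as a comparison per atom.

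Reaching these values would be technically difficult. The frequency resolution of one run is 0.45~mHz. To preserve it, the two cavity lengths must fluctuate relative to each other by less than 40~nm. For a 300-\textmu m separation, the acceleration along the membrane must be stable or known to $7\times10^{-9}$~m/s$^2$. Effects correlated with the test mass must be a hundred times smaller still, and the Newtonian potential of the test mass must be calculated and subtracted. We have also assumed that gravity is compensated, and that magnetic and patch potentials are small compared to the mode spacing. Finally, the numerical values omit the thermal correction to the Casimir-Polder potential. Equations~\eqref{dr} and \eqref{F} remain valid when it is included, but $\Phi$ would need to be reevaluated.

\section{Conclusions}

We have found the sensitivity limit for quantum reflection as a probe of short-range gravity. It follows from the fact that, for a given absorbed flux, the atomic density near the surface is greatest at zero energy. For $\lambda\gg\beta$, a single reflection falls well short of the limit and a resonator attains it. Our closed-form expressions also extend the theory to low velocities and to ranges comparable to or below $\beta$.

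The limit shows where further gains can be found. It scales as $\beta/m^2$, which favors heavy atoms of low polarizability such as ytterbium or mercury. Beyond the choice of atom and surface, improvement requires more atoms or a departure from the model, such as a repulsive barrier in front of the membrane. Lattice interferometers \cite{Dimopoulos2003,Wolf2007} use such a barrier and can in principle collect more phase per atom, at the cost of intense light at the surface.

Because Eq.~\eqref{density} does not involve the perturbation, the method applies to other static potentials as well. For any $V(x)$, the phase per absorbed atom is at most $(m/\hbar^2\beta)\int_0^\infty|V|\,x^2\,dx$. This could be used to assess searches for spin-dependent forces, or measurements of small changes in the atom-surface interaction.

\end{document}
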